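\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,mathrsfs,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cp}{C_{\varphi}}
\newcommand{\GH}{\mathscr{G}}
\newcommand{\Hi}{\mathscr{H}^\infty}
\newcommand{\Ht}{\mathscr{H}^2}
\newcommand{\Hp}{\mathscr{H}^p}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\capa}{\operatorname{Cap}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Sharp bounds for approximation numbers]{Sharp bounds for approximation numbers of composition operators on $H^p$ spaces of Dirichlet series}
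\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi(s)=c_0s+\psi(s)$, with $\psi(s)=\sum c_nn^{-s}$ and $\varphi$ nonconstant, generate a bounded composition operator on the Hardy space $\Hp$ of Dirichlet series, $1\le p<\infty$. Bayart, Queff\'elec, and Seip proved that its approximation numbers $a_n$ decay at most geometrically when $c_0=0$ and that $a_n\gg(n\log n)^{-\Real c_1}$ when $c_0\ge1$. For $c_0=0$, it is shown that $a_n^{1/n}$ has a limit, given by the Green capacity of the range of $\varphi$. For $c_0\ge1$, the logarithm is removed, with absolute constants, and it is shown that $a_n\gg\|(n\log\log n)^{-\psi}\|_{\Hp}$ for every symbol. The factor $\log\log n$ is best possible. Hence the bound $a_n\gg\|n^{-\psi}\|_{\Ht}$, proved by Brevig and Perfekt for symbols supported on sparse sets of primes, fails in general. The main tool is a small ball estimate for the distance from a random character to a subspace.
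\end{abstract}

\maketitle

\section{Introduction and statement of main results}

In \cite{BQS}, Bayart, Queff\'elec, and Seip asked how fast the approximation numbers of a composition operator on a Hardy space of Dirichlet series can decay, and they gave lower bounds valid for all symbols. The aim of this paper is to find the sharp form of those bounds. For $1\le p<\infty$, the space $\Hp$ is obtained by completing the Dirichlet polynomials in the norm
\[ \|f\|_p=\Big(\lim_{T\to\infty}\frac1T\int_0^T|f(it)|^p\,dt\Big)^{1/p}. \]
Writing $\C_\theta:=\{s:\Real s>\theta\}$, we may regard its elements as analytic functions in $\C_{1/2}$. The approximation number $a_n(T)$ of an operator $T$ is the infimum of $\|T-L\|$ over all operators $L$ of rank less than $n$.

The relevant symbols form the Gordon--Hedenmalm class $\GH$ \cite{GH}. It consists of the functions
\[ \varphi(s)=c_0s+\psi(s),\qquad \psi(s)=\sum_{n=1}^\infty c_nn^{-s}, \]
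where $c_0\ge0$ is an integer, the series converges uniformly in every $\C_\varepsilon$ with $\varepsilon>0$, and $\psi(\C_0)\subset\C_{1/2}$ if $c_0=0$, while $\Real\psi\ge0$ in $\C_0$ if $c_0\ge1$. By Bayart's theorem (see \cite{Ba} and \cite[Theorem~1.1]{BQS}), $\Cp f:=f\circ\varphi$ can be bounded on $\Hp$ only if $\varphi$ is in $\GH$, and $\Cp$ is a contraction whenever $\varphi$ is in $\GH$ and $c_0\ge1$. (A recent preprint \cite{CF} gives boundedness for $c_0=0$ and all $p\ge2$; we will not need this.) When $c_0\ge1$, we set
\[ \gamma:=\Real c_1,\qquad \vartheta:=\inf_{s\in\C_0}\Real\psi(s),\qquad M_p(x):=\|x^{-\psi}\|_p\quad(x\ge1). \]
Thus $M_p(n)=\|\Cp(n^{-s})\|_p$ and $x^{-\gamma}\le M_p(x)\le x^{-\vartheta}$. We have $\vartheta<\gamma$ unless $\psi$ is constant. As usual, $A\ll B$ and $B\gg A$ mean that $A/B$ is bounded from above.

The main theorem of \cite{BQS}, which builds on the study of $\Ht$ in \cite{QS}, states for nonconstant $\varphi$ that $a_n(\Cp)\gg\delta^n$ for some $\delta>0$ if $c_0=0$, and that $a_n(\Cp)\gg(n\log n)^{-\gamma}$ if $c_0\ge1$. The second estimate was later improved by Brevig and Perfekt \cite[Theorems~1.2 and~1.3]{BP} when $p=2$ and $\psi$ involves only a set of primes with a finite sum of reciprocals. Under this sparseness assumption, they proved that
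\begin{equation}\label{bp}
a_n(\Cp)\gg M_2(n)\gg n^{-\vartheta-\varepsilon}
\end{equation}
for every $\varepsilon>0$. They also obtained $a_n(\Cp)\ll M_2(n)$ under stronger hypotheses, which hold for instance when $\vartheta>0$ and the set of primes is finite. For general symbols, we know of no lower bound better than that of \cite{BQS}, even when $p=2$.

Our main theorem puts no restriction on the symbol or on $p$. Here $\capa$ denotes Green capacity relative to $\C_{1/2}$ (see Subsection~\ref{green}).

\begin{theorem}\label{main}
Let $1\le p<\infty$, and let $\varphi$ be a nonconstant symbol for which $\Cp$ is bounded on $\Hp$.
\begin{itemize}
\item[(a)] If $c_0=0$, then
\[ \lim_{n\to\infty}[a_n(\Cp)]^{1/n}=\exp\big(-1/\capa\varphi(\C_0)\big). \]
The limit is positive, and it equals $1$ if and only if $\varphi(\C_0)$ is not relatively compact in $\C_{1/2}$.
\item[(b)] If $c_0\ge1$, then $a_n(\Cp)\ge\delta\,(Cn)^{-\gamma}$ for all $n\ge1$, where $\delta$ and $C$ are absolute positive constants.
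\item[(c)] If $c_0\ge1$, then $a_n(\Cp)\ge\delta_p^{1+\gamma}M_p(n\log\log n)$ for all $n\ge16$, where $\delta_p>0$ depends only on $p$.
\end{itemize}
\end{theorem}

Part (a) is the Dirichlet series counterpart of a formula for the unit disc due to Li, Queff\'elec, and Rodr\'iguez-Piazza \cite{LQR}, which in turn rests on work of Widom \cite{W} (see also \cite{FM}). For example, if $\varphi(s)=1/2+a+b2^{-s}$ with $0<b<a$, then the limit is $b/(a+\sqrt{a^2-b^2})$. This may be compared with the bound $a_n(\Cp)\ll(b/a)^n$ found in \cite{MPQ} for $p=2$.

In view of \eqref{bp}, one would expect the factor $\log\log n$ in part (c) to be superfluous. Our second result shows that it is not, and that it has exactly the right size.

\begin{theorem}\label{optimal}
Let $1\le p<\infty$ and $c_0\ge1$.
\begin{itemize}
\item[(a)] Every $\varphi$ in $\GH$ satisfies $a_n(\Cp)\le n^{-\vartheta}$. If $\psi$ is constant, then $a_n(\Cp)=n^{-\gamma}$.
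\item[(b)] There is a symbol $\varphi=c_0s+\psi$ in $\GH$, independent of $p$, such that
\[ a_n(\Cp)\ll M_p(n\log\log n) \]
for infinitely many $n$. For this symbol, $\liminf a_n(\Cp)/M_p(n\omega(n))=0$ whenever $1\le\omega(n)=o(\log\log n)$.
\end{itemize}
\end{theorem}

Part (a) is known for $p=2$ \cite[Theorem~1.1]{BP}. For other $p$, the upper bound was proved in \cite[Theorem~8.1]{BQS} with a constant depending on $p$, and with an extra factor $\log n$ when $p=1$. The two theorems determine the exponent of decay for every symbol.

\begin{corollary}\label{cor}
Let $\varphi$ be in $\GH$ with $c_0\ge1$.
\begin{itemize}
\item[(a)] We have $a_n(\Cp)=n^{-\vartheta+o(1)}$ on $\Hp$ for every $1\le p<\infty$.
\item[(b)] If $p=2$ and $\vartheta>1/2$, then $M_2(n\log\log n)\ll a_n(\Cp)\ll M_2(n)$.
\end{itemize}
\end{corollary}

Neither side in (b) can be improved, by Theorem~\ref{optimal} and \eqref{bp}.

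The lower bound in \cite{BQS} for $c_0\ge1$ can be obtained by testing $\Cp$ on the primes, whose density accounts for the factor $\log n$. In \cite{BP}, one tests on the integers free of the primes occurring in $\psi$, and sparseness ensures that these have positive density. In general there may be no such integers apart from $1$. We use instead the integers without prime factors below a power of $\log n$, whose density is of order $1/\log\log n$. An orthogonal decomposition is then no longer available, and we replace it by a probabilistic estimate that also works for $p\ne2$.

The material is arranged as follows.
\begin{itemize}
\item Section 2 collects the facts we need about $\Hp$ and about capacity.
\item Section 3 contains the small ball estimate.
\item Section 4 turns this estimate into a general lower bound for $a_n(\Cp)$.
\item Section 5 gives the proof of Theorem~\ref{main}.
\item Section 6 gives the proofs of Theorem~\ref{optimal} and Corollary~\ref{cor}, and lists two problems that we leave open.
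\end{itemize}

\section{Preliminaries}

\subsection{Approximation numbers}
We will use the ideal property $a_n(ATB)\le\|A\|a_n(T)\|B\|$. Since the kernel of an operator of rank $<n$ has codimension $<n$, we also have
\begin{equation}\label{gelfand}
a_n(T)\ge\inf_{\operatorname{codim}E<n}\|T|_E\|\ \ge\ \sup_{\dim F=n}\ \inf_{f\in F,\ \|f\|=1}\|Tf\|.
\end{equation}

\subsection{The Bohr lift and vertical limits}
For the following facts, see \cite{Ba, HLS} and \cite[Section~2]{BP}. Let $(p_j)$ be the sequence of primes. A point $(z_j)$ of $\T^\infty$ is identified with the completely multiplicative function $\chi$ for which $\chi(p_j)=z_j$. We write $\PP$ for Haar measure on $\T^\infty$ and $\EE$ for the corresponding integral. The map $\chi\mapsto\chi^{c_0}$ preserves $\PP$ when $c_0\ge1$.

If $f(s)=\sum b_mm^{-s}$, we set $f_\chi(s):=\sum b_m\chi(m)m^{-s}$. The Bohr lift $f\mapsto f_\chi(0)$ extends from the Dirichlet polynomials to an isometry of $\Hp$ into $L^p(\T^\infty)$. The translation $T_sf:=f(\cdot+s)$ is a contraction on $\Hp$ when $\Real s\ge0$ and an isometry when $\Real s=0$. We have $|b_m|\le\|f\|_p$ and $|f(s)|\le\zeta(2\Real s)^{1/p}\|f\|_p$. The Dirichlet series that extend to bounded analytic functions in $\C_0$ form a Banach algebra $\Hi$, which embeds contractively in $\Hp$.

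Let $\varphi$ be in $\GH$. By uniform convergence and Kronecker's theorem, $\psi_\chi(s)$ is continuous on $\T^\infty\times\C_0$ and takes its values in the closure of $\psi(\C_0)$. By \cite[Proposition~4.3]{GH}, every Dirichlet polynomial $f$ satisfies
\begin{equation}\label{comp}
\|T_s\Cp f\|_p^p=\EE\,\big|f_{\chi^{c_0}}\big(c_0s+\psi_\chi(s)\big)\big|^p,\qquad s\in\C_0.
\end{equation}

Suppose now that $c_0\ge1$. The limit $w(\chi):=\lim_{\sigma\to0^+}\Real\psi_\chi(\sigma)$ exists almost everywhere. We have $w\ge\vartheta$, and $\EE w\le\gamma$ by Fatou's lemma. The formula
\[ M_r(x)=\big(\EE\,x^{-rw}\big)^{1/r} \]
agrees with our earlier definition when $r\ge1$, and we use it for all $r>0$. Then
\begin{equation}\label{doubling}
t^{-\gamma}M_r(x)\le M_r(tx)\le t^{-\vartheta}M_r(x),\qquad x,t\ge1.
\end{equation}
For the left inequality, note that $M_r(t)\ge t^{-\gamma}$ by Jensen's inequality, and that $M_r(tx)\ge M_r(t)M_r(x)$ because two decreasing functions of $w$ have nonnegative covariance.

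\subsection{A vertical convolution}
The next lemma is an instance of Saksman's vertical convolution formula \cite[Section~3.1]{BQS}.

\begin{lemma}\label{mult}
Let $a,b,R>0$. The operator that multiplies $m^{-s}$ by $\min\{(m/R)^a,(m/R)^{-b}\}$ has norm at most $(a+b)/(2\sqrt{ab})$ on $\Hp$.
\end{lemma}

\begin{proof}
The function $\min\{e^{au},e^{-bu}\}$ has Fourier transform $k(t)=(a+b)/\big((a-it)(b+it)\big)$. Hence the operator equals $(2\pi)^{-1}\int k(t)R^{-it}T_{-it}\,dt$. By the Cauchy--Schwarz inequality, $\|k\|_{L^1}\le\pi(a+b)/\sqrt{ab}$.
\end{proof}

\subsection{Green capacity}\label{green}
For $\xi$ in $\C_{1/2}$, set $b_\xi(s):=(s-\xi)/(s+\overline\xi-1)$. If $K\subset\C_{1/2}$ is compact, we write $\|f\|_K:=\max_K|f|$ and
\[ I(K):=\inf_\mu\iint\log\frac1{|b_\xi(s)|}\,d\mu(\xi)\,d\mu(s), \]
where $\mu$ ranges over the probability measures on $K$. The capacity of a set is the supremum of $1/I(K)$ over its compact subsets $K$.

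Assume that $I(K)<\infty$. Choose Fekete points, that is, points $\xi_1,\dots,\xi_n$ of $K$ maximizing $\prod_{i\ne j}|b_{\xi_i}(\xi_j)|$, and set $B_j:=\prod_{i\ne j}b_{\xi_i}$. Then
\begin{equation}\label{fekete}
|B_j(\xi_j)|=\|B_j\|_K\ge e^{-nI(K)}\quad\text{for all }j,\qquad\min_j\|B_j\|_K\le e^{-nI(K)+o(n)}.
\end{equation}
The equality follows from maximality. The lower bound follows by integrating $\log|B_j|$ against the equilibrium measure, whose potential is everywhere at most $I(K)$ by Frostman's theorem. The upper bound follows from the theorem on the hyperbolic transfinite diameter, which says that $\prod_j|B_j(\xi_j)|^{1/(n(n-1))}\to e^{-I(K)}$. For these two classical theorems, see \cite[Chapter~III]{Ts}.

A domain $\Omega\subset\C_{1/2}$ has positive capacity. If it is relatively compact in $\C_{1/2}$, then $\capa\Omega=\capa\overline\Omega<\infty$ \cite[Theorem~2.3]{LQR}. Otherwise $\capa\Omega=\infty$. Indeed, for every $\ell>0$ there is then an arc $K$ in $\Omega$ whose endpoints are at hyperbolic distance $\ell$. Let $\xi(t)$ be the first point of $K$ at distance $t$ from its initial point, $0\le t\le\ell$. The distance from $\xi(t)$ to $\xi(t')$ is at least $|t-t'|$, so the image of $dt/\ell$ under $\xi$ has energy at most $\ell^{-1}\int_{\mathbb R}\log\coth(|t|/2)\,dt\ll1/\ell$.

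\section{A small ball estimate for random characters}

We order the positive integers lexicographically, as in the prediction theory of Helson and Lowdenslager \cite{HL}. Thus $k\prec m$ means that, at the largest prime where the exponents of $k$ and $m$ differ, $k$ has the smaller exponent. A finite sum
\[ G(\chi)=\chi(m)+\sum_{k\prec m}g_k\chi(k) \]
will be called monic with leading index $m$. Since $\prec$ is compatible with multiplication, a product of monic sums is monic, and the leading indices multiply.

\begin{lemma}\label{negative}
Let $G$ be monic with leading index $\prod_jp_j^{\alpha_j}$. If $\lambda>0$ and $\lambda\alpha_j\le1/2$ for every $j$, then
\[ \EE\,|G|^{-\lambda}\le\exp\Big(2\lambda^2\sum_j\alpha_j^2\Big). \]
\end{lemma}

\begin{proof}
Let $0<t\le1/2$. For $k\ge1$, we have $\big|\binom{-t/2}{k}\big|\le\frac t{2k}(ek)^{1/4}$. If $|a|\le1$, then Parseval's identity for $(1-\overline az)^{-t/2}$ therefore gives
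\[ \int_\T|z-a|^{-t}\,\frac{|dz|}{2\pi}\le1+\frac{t^2}4\,e^{1/2}\zeta(3/2)\le e^{2t^2}. \]
The same bound holds for $|a|>1$, since then $|z-a|\ge|z-1/\overline a|$ on $\T$.

Let $p_d$ be the largest prime factor of the leading index. Then $G$ is a polynomial in $z_1,\dots,z_d$ of degree $\alpha_d$ in $z_d$, and the coefficient $G_1$ of $z_d^{\alpha_d}$ is monic with leading index $\prod_{j<d}p_j^{\alpha_j}$. For almost every $(z_1,\dots,z_{d-1})$, we may write $G=G_1\prod_{i=1}^{\alpha_d}(z_d-a_i)$. H\"older's inequality and the preceding estimate with $t=\lambda\alpha_d$ yield
\[ \int_\T|G|^{-\lambda}\,\frac{|dz_d|}{2\pi}\le|G_1|^{-\lambda}e^{2\lambda^2\alpha_d^2}. \]
The lemma follows by induction on $d$.
\end{proof}

In what follows, $\C^S$ carries the Euclidean norm.

\begin{lemma}\label{ball}
There is an absolute constant $C_1$ with the following property. If $\kappa\ge2$ and $N\ge\kappa^{C_1}$, then there is a set $S$ of integers in $(N/2,N]$ with $|S|\ge N/(C_1\log\kappa)$ such that
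\[ \PP\Big\{\dist\big((\chi(m))_{m\in S},V\big)\le\varepsilon|S|^{1/2}\Big\}\le2(2\varepsilon)^\kappa \]
for every $\varepsilon>0$ and every subspace $V$ of $\C^S$ with $\dim V\le|S|/2$.
\end{lemma}

\begin{proof}
Set $y:=\kappa^A$, where $A$ is a large absolute constant, and let $S$ consist of the integers in $(N/2,N]$ with no prime factor $\le y$. The fundamental lemma of the sieve \cite[Theorem~2.5]{HR} and Mertens's theorem give $|S|\gg N/\log y$, with an absolute constant, as soon as $N$ exceeds a certain fixed power of $y$. This gives the required size of $S$.

We may assume that $\varepsilon<1/2$. Let $P$ be the orthogonal projection onto $V$, and consider the positive definite form
\[ H(v):=\|v-Pv\|^2+\varepsilon^2\|Pv\|^2. \]
Its determinant is $\varepsilon^{2\dim V}\ge\varepsilon^{|S|}$. Completing squares, beginning with the $\prec$-largest index, we obtain
\[ H(v)=\sum_{m\in S}h_m\Big|v_m+\sum_{k\in S,\ k\prec m}g_{m,k}v_k\Big|^2,\qquad h_m>0,\quad\prod_{m\in S}h_m\ge\varepsilon^{|S|}. \]
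Take $v=(\chi(m))_{m\in S}$. By the inequality between the arithmetic and geometric means,
\[ H(v)\ge\varepsilon|S|\,|G(\chi)|^{2/|S|}, \]
where $G$ is monic with leading index $\prod_{m\in S}m=:\prod_jp_j^{\alpha_j}$. On the event in question, $H(v)\le2\varepsilon^2|S|$, and hence $|G|^{2/|S|}\le2\varepsilon$. By Markov's inequality, its probability is at most $(2\varepsilon)^\kappa\,\EE|G|^{-\lambda}$ with $\lambda:=2\kappa/|S|$.

Now $\alpha_j=0$ if $p_j\le y$. Also $\alpha_j\le N/(p_j-1)$ for all $j$, because the leading index divides $\lfloor N\rfloor!$. Thus
\[ \lambda^2\sum_j\alpha_j^2\ll\kappa^2(\log y)^2\sum_{p_j>y}p_j^{-2}\ll\frac{\kappa^2(\log y)^2}{y}. \]
If $A$ is large enough, the left-hand side is at most $1/4$ for all $\kappa\ge2$. Lemma~\ref{negative} then applies and gives $\EE|G|^{-\lambda}\le e^{1/2}<2$.
\end{proof}

\section{A general lower bound}

Parts (b) and (c) of Theorem~\ref{main} correspond to two choices of the parameter $q$ in the following result.

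\begin{theorem}\label{general}
There is an absolute constant $C_2\ge1$ with the following property. Let $\varphi$ be in $\GH$ with $c_0\ge1$, let $1\le p,q<\infty$, and set $1/r=1/p+1/q$. If $N\ge C_2\,n\log(2q)$ and $N\ge(2q)^{C_2}$, then on $\Hp$ we have
\[ a_n(\Cp)\ge\frac{M_r(N)}{C_2(1+\gamma)}. \]
\end{theorem}

\begin{proof}
All implied constants in this proof are absolute. After enlarging $C_2$, it suffices to prove the inequality with $M_r(2N)$ in place of $M_r(N)$.

We begin with two reductions. Since $T_\sigma\Cp=C_{\varphi(\cdot+\sigma)}$, it is enough to treat $\varphi(\cdot+\sigma)$ for $\sigma>0$ and then let $\sigma\to0$, using bounded convergence. Moreover, adding an imaginary constant to $\varphi$ changes neither side of the inequality. We may thus assume that $c_1=\gamma$ and that $\psi$ converges uniformly in $\overline{\C_0}$. Then $\Psi(\chi):=\psi_\chi(0)$ is continuous, $w=\Real\Psi\ge0$, and \eqref{comp} holds with $s=0$.

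Let $S$ be the set provided by Lemma~\ref{ball} for $\kappa:=4q+2$. Our assumptions on $N$ ensure that the lemma applies and that $|S|\ge2n$. The argument now has three steps.

\subsection*{Step 1: Gaussian averaging}
Let $E$ be a subspace of $\Hp$ of codimension $<n$. Let $W$ be the space of those $b$ in $\C^S$ for which $f_b(s):=\sum_{m\in S}b_mm^{-s}$ lies in $E$, and set
\[ V:=\Big\{v\in\C^S:\ \sum_{m\in S}b_mv_m=0\text{ for all }b\in W\Big\}. \]
Then $\dim V<n\le|S|/2$. For $\Real s\ge0$, define
\[ D(\chi,s):=|S|^{-1/2}\dist\Big(\big(\chi(m)^{c_0}(N/m)^s\big)_{m\in S},\,V\Big). \]
If $b$ is a standard complex Gaussian vector in $W$, then $\sum b_mv_m$ is a complex Gaussian variable of variance $\dist(v,V)^2$. Its $p$th absolute moment is $g_p\dist(v,V)^p$, where $g_p$ depends only on $p$. By Fubini's theorem, the Gaussian mean of $\|f_b\|_p^p$ is therefore at most $g_p|S|^{p/2}$. By \eqref{comp}, the Gaussian mean of $\|\Cp f_b\|_p^p$ equals $g_p|S|^{p/2}\,\EE[N^{-w}D(\chi,\Psi(\chi))]^p$. Consequently,
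\begin{equation}\label{gauss}
\|\Cp|_E\|\ge\big\|N^{-w}D(\chi,\Psi(\chi))\big\|_{L^p(\T^\infty)}.
\end{equation}

\subsection*{Step 2: The distance is rarely small}
Set $X:=4\cdot2^{w}D(\chi,\Psi(\chi))$. We claim that
\begin{equation}\label{tail}
\PP\{X\le t\}\ll(1+\gamma)\,t^{2q},\qquad0<t\le1.
\end{equation}
The difficulty is that $\Psi$ depends on $\chi$ in an unknown way. We deal with this by a union bound over its possible values.

First fix $s$ with $\Real s\ge0$. The diagonal matrix $\Delta$ with entries $(N/m)^s$ does not decrease norms, so $\dist(\Delta v,V)\ge\dist(v,\Delta^{-1}V)$. Lemma~\ref{ball} gives
\begin{equation}\label{fixed}
\PP\{D(\chi,s)\le\varepsilon\}\le2(2\varepsilon)^\kappa.
\end{equation}
Since $1\le N/m<2$ for $m$ in $S$, we also have
\[ |D(\chi,s)-D(\chi,s')|\le2^{j+1}|s-s'|\qquad\text{if }0\le\Real s,\Real s'\le j+1. \]

Let $\lambda\ge1$. For each integer $j\ge0$, choose a $(4^{-j}t/8)$-net with $O(\lambda16^jt^{-2})$ points in the rectangle $j\le\Real s\le j+1$, $|\Imag s|\le\lambda$. If $\Psi(\chi)$ lies in this rectangle and $X(\chi)\le t$, then $D(\chi,\Psi(\chi))\le2^{-j}t/4$, and so $D(\chi,s)\le2^{-j}t/2$ at some point $s$ of the net. As $\kappa=4q+2\ge6$, we get from \eqref{fixed} that
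\[ \PP\{X\le t,\ |\Psi|<\lambda\}\ll\sum_{j\ge0}\lambda16^jt^{-2}(2^{-j}t)^\kappa\ll\lambda t^{4q}. \]

For large values of $\Psi$ we use the classical proof of Kolmogorov's weak type inequality. The function $\Real\big(z/(z+\lambda)\big)$ is nonnegative when $\Real z\ge0$, and at least $1/2$ when in addition $|z|\ge\lambda$. We have $\EE\Psi^k=\gamma^k$ for all $k\ge0$, and the range of $\Psi$ lies in a closed disc in $\C_{-\lambda}$. A power series expansion in this disc gives
\[ \PP\{|\Psi|\ge\lambda\}\le2\Real\EE\frac{\Psi}{\Psi+\lambda}=\frac{2\gamma}{\gamma+\lambda}\le\frac{2\gamma}\lambda. \]
The choice $\lambda=t^{-2q}$ proves \eqref{tail}.

\subsection*{Step 3: Conclusion}
By \eqref{tail},
\[ \EE X^{-q}\le1+\int_1^\infty\PP\{X\le u^{-1/q}\}\,du\ll1+\gamma, \]
whence $\|1/X\|_{L^q}\ll1+\gamma$. Since $(2N)^{-w}=4N^{-w}D(\chi,\Psi(\chi))/X$, H\"older's inequality and \eqref{gauss} give
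\[ M_r(2N)\le4\,\|\Cp|_E\|\,\|1/X\|_{L^q}\ll(1+\gamma)\|\Cp|_E\|. \]
As $E$ was arbitrary, the theorem follows from \eqref{gelfand}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection*{Part (a)}
Set $\Omega:=\varphi(\C_0)$, which is a domain in $\C_{1/2}$. The last assertion of part (a) follows from the formula for the limit and Subsection~\ref{green}. To prove the formula, we need two lemmas. The first shows that $\|\Cp f\|_p$ controls $f$ on all of $\Omega$, although point evaluations on $\Hp$ are bounded only in $\C_{1/2}$.

\begin{lemma}\label{local}
If $K\subset\Omega$ is compact, then $\|f\|_K\ll\|\Cp f\|_p$ for all Dirichlet polynomials $f$.
\end{lemma}

\begin{proof}
It suffices to bound $f$ near a given point $\xi_0=\varphi(s_0)$, with $s_0$ in $\C_0$. Choose $\rho,\tau>0$ such that the disc $\Delta=\{|s-s_0|\le2\rho\}$ lies in $\C_0$ and $|\varphi-\xi_0|\ge3\tau$ on the circle $|s-s_0|=\rho$. Let $\mathcal U$ be the set of $\chi$ for which $|\psi_\chi-\varphi|<\tau$ on this circle. It is open and contains the trivial character, so $\PP(\mathcal U)>0$.

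If $\chi$ is in $\mathcal U$ and $|\xi-\xi_0|<\tau$, then by Rouch\'e's theorem $\psi_\chi$ takes the value $\xi$ in $|s-s_0|<\rho$. By subharmonicity,
\[ |f(\xi)|^p\le\frac1{\pi\rho^2}\iint_\Delta|f(\psi_\chi(\sigma+it))|^p\,d\sigma\,dt. \]
Integrating over $\mathcal U$ and using \eqref{comp}, we get $\PP(\mathcal U)|f(\xi)|^p\le4\|\Cp f\|_p^p$.
\end{proof}

The second lemma transfers functions from the classical space $H^2(\C_{1/2})$ to $\Hp$. Discretizing a Mellin or Laplace integral for this purpose goes back to \cite{OS, S}. We need a discretization of high order, since the error must be exponentially small.

\begin{lemma}\label{transfer}
Let $K\subset\C_{1/2}$ be compact and $\varepsilon,A>0$. For every $n\ge1$, there is a linear map $J$ from $H^2(\C_{1/2})$ to the Dirichlet polynomials such that
\[ \|JF\|_p\ll e^{\varepsilon n}\|F\|_{H^2},\qquad\big\|JF-e^{-\varepsilon n(s-1/2)}F\big\|_K\ll e^{-An}\|F\|_{H^2}, \]
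with constants independent of $n$ and $F$.
\end{lemma}

\begin{proof}
By the Paley--Wiener theorem, $F(s)=\int_1^\infty g(x)x^{-s}\,dx$, and we normalize the norm so that $\|F\|_{H^2}=\|g\|_{L^2}$. With $X:=e^{\varepsilon n}$ and $h(x):=X^{-1/2}g(x/X)$, we have
\[ X^{1/2-s}F(s)=\int_X^\infty h(x)x^{-s}\,dx,\qquad\|h\|_{L^2}=\|F\|_{H^2}. \]
Fix an integer $k\ge A/\varepsilon$ and $\eta>0$ with $K\subset\C_{1/2+\eta}$, and set $Y:=Xe^{An/\eta}$. Let $\ell_0,\dots,\ell_{k-1}$ be the Lagrange basis polynomials for the nodes $0,\dots,k-1$, and define
\[ JF(s):=\int_X^Yh(x)\sum_{i=0}^{k-1}\ell_i(x-\lfloor x\rfloor)\,(\lfloor x\rfloor+i)^{-s}\,dx. \]
By the error estimate for Lagrange interpolation, the inner sum is $x^{-s}+O(x^{-k-\Real s})$, uniformly for $s$ in $K$. The Cauchy--Schwarz inequality now gives
\[ \|JF-X^{1/2-s}F\|_K\ll(X^{-k}+Y^{-\eta})\|h\|_{L^2}\ll e^{-An}\|F\|_{H^2}. \]

The coefficient of $m^{-s}$ in $JF$ is $O\big(\int_{|x-m|\le k}|h(x)|\,dx\big)$, so $\|JF\|_2\ll\|F\|_{H^2}$. Fix an integer $\nu\ge p/2$. If $f$ is a Dirichlet polynomial of length at most $Y+k$, then the Cauchy--Schwarz inequality and the bound $d_\nu(m)=m^{o(1)}$ for the $\nu$-fold divisor function give
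\[ \|f\|_p^{2\nu}\le\|f^\nu\|_2^2\le\max_{m\le(Y+k)^\nu}d_\nu(m)\,\|f\|_2^{2\nu}=e^{o(n)}\|f\|_2^{2\nu}. \]
Taking $f=JF$ completes the proof.
\end{proof}

We first prove the lower bound. Let $K\subset\Omega$ be compact with $I:=I(K)<\infty$, and let $\xi_j$ and $B_j$ be as in \eqref{fekete}. If $F(s)=\sum_{j=1}^n\lambda_jB_j(s)/s$, then $F(\xi_j)=\lambda_jB_j(\xi_j)/\xi_j$. Hence these functions form an $n$-dimensional subspace of $H^2(\C_{1/2})$ on which
\[ \|F\|_{H^2}\le\sum_j|\lambda_j|\ll ne^{nI}\|F\|_K. \]
Let $\varepsilon>0$ and $\Lambda:=\max_K\Real s$, and apply Lemma~\ref{transfer} with $A=I+\varepsilon\Lambda+1$. For large $n$ and all $F$ in this subspace, we obtain
\[ \|JF\|_K\gg n^{-1}e^{-n(I+\varepsilon\Lambda)}\|F\|_{H^2}\gg n^{-1}e^{-n(I+\varepsilon\Lambda+\varepsilon)}\|JF\|_p. \]
In particular, $J$ is injective on the subspace. By Lemma~\ref{local} and \eqref{gelfand},
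\[ a_n(\Cp)\gg n^{-1}e^{-n(I+\varepsilon\Lambda+\varepsilon)}. \]
Letting $\varepsilon\to0$ and then varying $K$, we find that $\liminf[a_n(\Cp)]^{1/n}\ge e^{-1/\capa\Omega}$.

If $\Omega$ is not relatively compact in $\C_{1/2}$, then this lower bound is $1$, and we are done because $a_n(\Cp)\le\|\Cp\|$. Otherwise, set $K:=\overline\Omega$, and let $\eta>0$ be small, so that $K$ lies in a closed disc in $\C_{1/2+\eta}$. Expanding in a power series about the center of this disc, we see that $g\circ\varphi$ is in $\Hi$, with norm at most $\|g\|_K$, for every analytic function $g$ in $\C_{1/2+\eta}$.

Choose $j$ minimizing $\|B_j\|_K$ in \eqref{fekete}, and let $B$ be the Blaschke product for $\C_{1/2+\eta}$ with the same $n-1$ zeros as $B_j$. Comparing the factors, we get $\|B\|_K\le(1+O(\eta))^n\|B_j\|_K$, with a constant depending only on $K$. Let $\mathcal H$ be the space $H^2$ of the unit disc, transplanted to $\C_{1/2+\eta}$ by a M\"obius map. Let $P$ be the orthogonal projection onto $\mathcal H\ominus B\mathcal H$, which has rank $n-1$. Every $f$ in $\Hp$ is bounded in $\C_{1/2+\eta}$, and $f-Pf=Bg$ with $\|g\|_{\mathcal H}\le\|f\|_{\mathcal H}\ll\|f\|_p$. Therefore
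\[ \|\Cp f-(Pf)\circ\varphi\|_p\le\|Bg\|_K\ll\|B\|_K\|f\|_p, \]
with constants independent of $n$. Letting $n\to\infty$ and then $\eta\to0$, we conclude that
\[ \limsup_{n\to\infty}[a_n(\Cp)]^{1/n}\le e^{-I(K)}=e^{-1/\capa\Omega}. \]

\subsection*{Part (b)}
Apply Theorem~\ref{general} with $q=1$ and $N=2^{C_2}n$. Since $M_r(N)\ge N^{-\gamma}$ and $1+\gamma\le e^\gamma$, we get $a_n(\Cp)\ge C_2^{-1}(2^{C_2}e\,n)^{-\gamma}$.

\subsection*{Part (c)}
Take $q=p\log n$ and $N=2C_2\,n\log\log n$. When $n$ exceeds some $n_0(p)$, the hypotheses of Theorem~\ref{general} hold and $N\le n^2$. Since $N^{-w}\le1$ and $r<p$, we have $M_r(N)^r\ge M_p(N)^p$. As $p/r=1+1/\log n$, it follows from \eqref{doubling} that
\[ M_r(N)\ge M_p(N)^{1+1/\log n}\ge e^{-2\gamma}M_p(N)\ge(2e^2C_2)^{-\gamma}M_p(n\log\log n). \]
This proves (c) for $n>n_0(p)$. The remaining values of $n$ are covered by part (b), because $M_p\le1$. \qed

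\section{Optimality of the bounds in Theorem~\ref{main}}

\subsection*{Part (a) of Theorem~\ref{optimal}}
We use the factorization $\Cp=C_{\varphi-\vartheta}T_\vartheta$ from \cite{BQS}. The first factor is a contraction, so it suffices to estimate $a_n(T_\vartheta)$ for $\vartheta>0$. Let $Q$ be the operator of Lemma~\ref{mult} with $a=b=\vartheta$ and $R=n$, so that $\|Q\|\le1$. The operator $T_\vartheta-n^{-\vartheta}Q$ annihilates $m^{-s}$ for all $m\ge n$. Its rank is thus less than $n$, and $a_n(T_\vartheta)\le n^{-\vartheta}$.

If $\psi$ is constant, then $\vartheta=\gamma$ and $\|\Cp f\|_p=\|T_\gamma f\|_p$. When $\gamma>0$, we have $QT_\gamma f=n^{-\gamma}f$ on the span of $1,2^{-s},\dots,n^{-s}$, and \eqref{gelfand} gives $a_n(\Cp)\ge n^{-\gamma}$. When $\gamma=0$, the operator $\Cp$ is an isometry. \qed

\subsection*{Part (b) of Theorem~\ref{optimal}}
The idea is to make the weight $N^{-pw}$ concentrate where the first $d$ coordinates of $\T^\infty$ are close to $-1$, with $d$ a small power of $\log N$. Up to a small error, $\Cp$ then distinguishes only the part of an integer that is coprime to $p_1\cdots p_d$. We begin with one value of $N$.

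\begin{lemma}\label{block}
Given $c_0\ge1$, there is a $d_0$ with the following property. Let $d\ge d_0$, $N:=\exp(d^{19})$, and
\[ \varphi(s)=c_0s+4+\sum_{j=1}^d\beta_j(1+p_j^{-s}),\qquad\beta_j\ge d^{-2},\quad\sum_{j=1}^d\beta_j\le1. \]
Then $a_n(\Cp)\ll M_p(N)$ for $n\ge4N/\log d$, with an absolute constant.
\end{lemma}

\begin{proof}
The Bohr lift of $\psi$ is the function $\Psi(z)=4+\sum\beta_j(1+z_j)$ on $\T^d$. We have $4\le w\le6$ and
\[ h:=w-4=\frac12\sum_j\beta_j|1+z_j|^2. \]
Let $\mathscr Y$ be the closed subspace of $\Hp$ spanned by the $m^{-s}$ with $m$ coprime to $p_1\cdots p_d$.

We first expand $\Cp f$ in a Taylor series. A Dirichlet polynomial $f$ can be written as $F(p_1^{-s},\dots,p_d^{-s})$, where $F$ is a polynomial with coefficients in $\mathscr Y$. The standard pointwise estimate in $H^p$ of the polydisc gives
\[ \|F(Z)\|_p\le\prod_{j\le d}(1-|Z_j|^2)^{-1/p}\|f\|_p\ll\|f\|_p\qquad\text{if }|Z_j|\le\frac9{8p_j}\text{ for all }j. \]
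Set $Z_j^0:=(-1)^{c_0}p_j^{-4}$, and define $f_\alpha$ in $\mathscr Y$, for multi-indices $\alpha$, by
\[ F\big((Z_j^0+\zeta_j/p_j)_{j\le d}\big)=\sum_\alpha f_\alpha\zeta^\alpha. \]
Cauchy's formula on $\T^d$ gives $\|f_\alpha\|_p\ll\|f\|_p$, uniformly in $\alpha$. We then have
\[ \Cp f=\sum_\alpha U^\alpha\,\Cp f_\alpha,\qquad U_j:=p_j(p_j^{-\varphi}-Z_j^0)\in\Hi. \]
The lift of $U_j$ is $p_j^{-3}\big(z_j^{c_0}p_j^{4-\Psi(z)}-(-1)^{c_0}\big)$, a function on $\T^d$. It satisfies
\[ |U_j|\le p_j^{-3}\min\big\{2,\ c_0|1+z_j|+|\Psi-4|\log p_j\big\}. \]
Since $|1+z_j|\le d\sqrt{2h}$ and $|\Psi-4|\le\sqrt{2h}$, the function $u:=\sum_j|U_j|$ obeys
\begin{equation}\label{u}
u\le1/2\qquad\text{and}\qquad u\ll c_0d\sqrt h.
\end{equation}

Next we define the approximating operator. Let $Q_R$ multiply $m^{-s}$ by $\max\{1-(m/R)^{10},0\}$. Lemma~\ref{mult} with $a=10-\sigma$ and $b=\sigma$ shows that
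\begin{equation}\label{Q}
\|T_\sigma(g-Q_Rg)\|_p\le2R^{-\sigma}\|g\|_p,\qquad4\le\sigma\le6.
\end{equation}
By the inclusion--exclusion principle, the rank of $Q_R$ on $\mathscr Y$ is at most
\[ R\prod_{j\le d}(1-1/p_j)+2^d\le R/\log d+2^d. \]
Set
\[ k_0:=9d^{19},\qquad\Lambda:=(k_0+1)^d=e^{O(d\log d)},\qquad R_k:=N\max\{(2d)^{-k},\Lambda^{-1}\}, \]
and
\[ Lf:=\sum_{|\alpha|\le k_0}U^\alpha\,\Cp Q_{R_{|\alpha|}}f_\alpha. \]
There are at most $d^k$ multi-indices with $|\alpha|=k$, and at most $\Lambda$ with $|\alpha|\le k_0$. For large $d$, the rank of $L$ is therefore at most $3N/\log d+2^d\Lambda<4N/\log d$.

It remains to estimate the error. If $g$ is in $\mathscr Y$ and $z$ in $\T^d$ is fixed, then the lift of $\Cp g$ has $L^p$ norm $\|T_{w(z)}g\|_p$ in the remaining variables. Using Minkowski's inequality in those variables, \eqref{Q}, and $\sum_{|\alpha|=k}|U^\alpha|\le u^k\le2^{-k}$, we obtain
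\[ \|\Cp-L\|\ll\|\Sigma\|_{L^p(\T^d)}+2^{-k_0},\qquad\Sigma:=\sum_{k\le k_0}u^kR_k^{-w}. \]
Here $2^{-k_0}\le N^{-6}\le M_p(N)$. At points where $u\le(2d)^{-7}$, we have
\[ \Sigma\le N^{-w}\sum_{k\ge0}u^k(2d)^{6k}\le2N^{-w}. \]
At the other points, \eqref{u} gives $h\ge d^{-17}$ for large $d$, so that
\[ \Sigma\le2\Lambda^6N^{-w}\le2\Lambda^6N^{-4}e^{-d^2}. \]
On the other hand, $N^{-w}\ge N^{-4}/e$ on the set where $|1+z_j|\le d^{-10}$ for all $j$. Hence
\[ M_p(N)\ge M_1(N)\ge e^{-1}N^{-4}(\pi d^{10})^{-d}\ge2\Lambda^6N^{-4}e^{-d^2} \]
for large $d$. Thus $\Sigma\le2N^{-w}+M_p(N)$ everywhere, and $\|\Cp-L\|\ll M_p(N)$.
\end{proof}

We now superpose symbols of this kind. Starting from $\varepsilon_1:=1/2$, choose inductively an integer $d_l\ge\max\{d_0,1/\varepsilon_l\}$, and set $N_l:=\exp(d_l^{19})$ and $\varepsilon_{l+1}:=N_l^{-6}$. Then $d_l$ increases and $\varepsilon_{l+1}\le\varepsilon_l/2$. Define
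\[ \psi_l(s):=4+\sum_{i=1}^l\frac{\varepsilon_i}{d_i}\sum_{j=1}^{d_i}(1+p_j^{-s}),\qquad\psi:=\lim_{l\to\infty}\psi_l, \]
and let $\varphi_l:=c_0s+\psi_l$ and $\varphi:=c_0s+\psi$. The Dirichlet series $\psi$ converges absolutely in $\overline{\C_0}$, where $4\le\Real\psi\le6$ and $|\psi-\psi_l|\le4N_l^{-6}$. From now on, $M_p$ refers to $\psi$.

If $\|f\|_p\le1$, then the coefficients of $f$ are bounded by $1$, so $|f'|\le1$ in $\overline{\C_4}$. It follows that
\[ \|\Cp-C_{\varphi_l}\|\le4N_l^{-6}\le4M_p(N_l). \]
We also have $\|N_l^{-\psi_l}\|_p\le2M_p(N_l)$. The symbol $\varphi_l$ satisfies the hypotheses of Lemma~\ref{block} with $d=d_l$. With $n_l:=\lceil4N_l/\log d_l\rceil$, we therefore get $a_{n_l}(\Cp)\ll M_p(N_l)$. Since $\log\log N_l=19\log d_l$, we have $n_l\log\log n_l\ll N_l$, and \eqref{doubling} yields
\[ a_{n_l}(\Cp)\ll M_p(n_l\log\log n_l). \]
Finally, if $1\le\omega(n)\le\log\log n$, then \eqref{doubling} and $\vartheta\ge4$ give
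\[ M_p(n\log\log n)\le\Big(\frac{\omega(n)}{\log\log n}\Big)^4M_p(n\omega(n)), \]
which proves the last assertion of Theorem~\ref{optimal}. \qed

\subsection*{Proof of Corollary~\ref{cor}}
Given $\varepsilon>0$, choose $s_0$ in $\C_0$ with $\Real\psi(s_0)<\vartheta+\varepsilon$. Then $\Real\psi_\chi(s_0)<\vartheta+\varepsilon$ on a nonempty open subset of $\T^\infty$, so
\[ M_p(x)\ge\|T_{s_0}(x^{-\psi})\|_p\gg x^{-\vartheta-\varepsilon}. \]
Part (a) now follows from Theorem~\ref{main}(c) and Theorem~\ref{optimal}(a).

In part (b), only the upper bound remains to be proved. The restriction of $\Cp$ to the closed span of the $m^{-s}$ with $m>n$ is a Hilbert--Schmidt operator, and \eqref{doubling} gives
\[ n\,[a_{2n}(\Cp)]^2\le\sum_{j>n}[a_j(\Cp)]^2\le\sum_{m>n}M_2(m)^2\le M_2(n)^2\sum_{m>n}\Big(\frac nm\Big)^{2\vartheta}\le\frac{n\,M_2(n)^2}{2\vartheta-1}. \]
Since $M_2(n)\le3^\gamma M_2(3n)$, the result follows by monotonicity. \qed

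\medskip

Two questions are not settled by the arguments above.
\begin{itemize}
\item Can one take $\delta=C=1$ in Theorem~\ref{main}(b)? By Theorem~\ref{optimal}(a), this would mean that the constant $\psi=c_1$ minimizes every approximation number among all symbols with the same $c_0$ and $c_1$.
\item Does the upper bound $a_n(\Cp)\ll M_p(n)$ hold for $p\ne2$ when $\vartheta$ is large enough?
\end{itemize}

\end{document}
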